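\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\1}{\mathds{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\title{Sharp asymptotics of the overlap distribution of branching Brownian motion and the Derrida--Mottishaw conjecture}
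\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sample two particles independently from the Gibbs measure of a branching Brownian motion at time $t$ and inverse temperature $\beta$. We study the probability that their overlap lies in a compact subinterval of $(0,1)$, and find its asymptotic equivalent for every $\beta\geq\sqrt{2/3}$. For $\beta<\sqrt2$, this sharpens estimates of Chataignier and Pain, which hold up to multiplicative constants. For $\beta\geq\sqrt2$, it proves the formula conjectured by Derrida and Mottishaw, including its prefactor $1/(\beta\sqrt{2\pi t})$. In the latter phase, we also show that the same probability, taken conditionally on the branching Brownian motion, has the smaller order $t^{-\beta/\sqrt2}$, and we identify its limit law.
\end{abstract}

\tableofcontents

\section{Introduction}

In a binary branching Brownian motion (BBM), particles move on $\R$ as independent standard Brownian motions, and each of them is replaced at rate $1$ by two particles located at its current position. The system starts from one particle at the origin.

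Since the work of Derrida and Spohn \cite{DS}, the BBM has served as a mean-field model of directed polymers and as a tractable relative of spin glasses. Its order parameter is the overlap, that is, the fraction of their history shared by two particles sampled from the Gibbs measure. In the limit of large times the overlap only takes the values $0$ and $1$. This paper determines how fast the intermediate values disappear.

\subsection{Definitions and previous results}

Write $\cN(t)$ for the population at time $t$, $X_u(t)$ for the position of $u\in\cN(t)$, and $(\cF_t)_{t\geq0}$ for the natural filtration. For $u,u'\in\cN(t)$, let $d(u,u')$ be the time at which their ancestral lines split, with $d(u,u)=t$. The \emph{overlap distribution} at inverse temperature $\beta$ is the random probability measure
\[
\nu_{\beta,t}=\Biggl(\sum_{u\in\cN(t)}\e^{\beta X_u(t)}\Biggr)^{-2}\sum_{u,u'\in\cN(t)}\e^{\beta(X_u(t)+X_{u'}(t))}\,\delta_{d(u,u')/t}.
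\]
The additive and derivative martingales
\[
W_t(\beta)=\sum_{u\in\cN(t)}\e^{\beta X_u(t)-(1+\beta^2/2)t},
\qquad
Z_t=\sum_{u\in\cN(t)}(\sqrt2t-X_u(t))\,\e^{\sqrt2X_u(t)-2t}
\]
have almost sure limits $W_\infty(\beta)$ and $Z_\infty$. If $0\leq\beta<\sqrt2$, the first one is uniformly integrable and $W_\infty(\beta)>0$ a.s.\ \cite{Neveu}. Also $Z_\infty>0$ a.s.\ \cite{LS}. For $\beta>0$, we use throughout the parameters
\[
(v,\gamma)=\begin{cases}
(1/\beta+\beta/2,\ 0)&\text{if }\beta<\sqrt2,\\
(\sqrt2,\ 1/2)&\text{if }\beta=\sqrt2,\\
(\sqrt2,\ 3/2)&\text{if }\beta>\sqrt2,
\end{cases}
\qquad
\mu=\frac{v^2}{2}-1,\qquad \alpha=\frac{\sqrt2}{\beta}.
\]
Thus $\mu=(2-\beta^2)^2/(8\beta^2)$ if $\beta<\sqrt2$, and $\mu=0$ otherwise.

Let $0<a<b<1$. At every temperature, $\nu_{\beta,t}([a,b])$ tends to $0$ in probability: see \cite{CR97,BK,Madaule,Mallein} for branching random walks and \cite{Bonnefont} for the BBM. Chataignier and Pain \cite{CP} obtained the rate of decay when $\beta<\sqrt2$. They proved a limit theorem for the rescaled random variable $\nu_{\beta,t}([a,1])$ in this whole phase, and found an equivalent of its mean for $\beta<\sqrt{2/3}$. For larger $\beta$, they determined the mean up to multiplicative constants:
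\begin{equation}\label{eq:CP}
\E[\nu_{\beta,t}([a,1])]\asymp
\begin{cases}
t^{-1/2}\e^{-at/3}&\text{if }\beta=\sqrt{2/3},\\
t^{-3/2}\e^{-\mu at}&\text{if }\sqrt{2/3}<\beta<\sqrt2.
\end{cases}
\end{equation}
For $\beta\geq\sqrt2$, Derrida and Mottishaw \cite[Eqs.~(6) and (7)]{DM16} conjectured that
\begin{equation}\label{eq:DM}
\E[\nu_{\beta,t}([a,b])]\sim\frac{M_\beta(a,b)}{\beta\sqrt{2\pi t}},
\qquad\text{where}\quad
M_\beta(a,b)=\int_a^b\frac{\dd q}{q^{3/2}(1-q)^{\gamma}}.
\end{equation}
Their evidence was numerical, together with a computation for the generalized random energy model \cite{DM18}. We know of no earlier proof of \eqref{eq:DM}. Chataignier and Pain also predicted that, for $\beta\geq\sqrt2$, the typical value of $\nu_{\beta,t}([a,b])$ decays polynomially and faster than its mean.

Our constants are expressed through the F-KPP travelling wave of speed $v$,
\[
\omega(x)=\begin{cases}
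1-\E[\exp(-\e^{-\beta x}W_\infty(\beta))]&\text{if }\beta<\sqrt2,\\
1-\E[\exp(-\e^{-\sqrt2x}Z_\infty)]&\text{if }\beta\geq\sqrt2,
\end{cases}
\]
and the unique function $\phi$ (see Lemma~\ref{lem:phi}) such that
\begin{equation}\label{eq:phi}
\phi''=4\omega\phi,\qquad\phi(-\infty)=0,\qquad\phi'(+\infty)=1.
\end{equation}
We set
\[
I_\beta=\int_\R\e^{-vx}\phi(x)\dd x,\quad
J_\beta=\int_\R\e^{vy}\phi(y)\,\omega'(y)^2\dd y,\quad
C_\beta=\begin{cases}
\dfrac{4}{\sqrt{3\pi}}\,I_\beta&\text{if }\beta=\sqrt{2/3},\\[2ex]
\dfrac2\beta\sqrt{\dfrac2\pi}\,I_\beta J_\beta&\text{if }\beta>\sqrt{2/3}.
\end{cases}
\]
For $\beta\geq\sqrt2$, let $(S(z))_{z\geq0}$ be a subordinator independent of the BBM, with $\E[\e^{-\lambda S(z)}]=\e^{-z\lambda^\alpha}$. Let $[S](z)$ be the sum of the squares of its jumps in $[0,z]$, and $\Delta(z)=S(z)^2-[S](z)$. When $\beta=\sqrt2$, we simply have $S(z)=z$ and $\Delta(z)=z^2$.

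We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. The positive constants $C,c$ may change at each occurrence, and never depend on time variables.

\subsection{Main results}

The first theorem treats all the values of $\beta$ for which \cite{CP} gives no equivalent of the mean overlap distribution.

\begin{theorem}\label{thm:mean}
Let $\beta\geq\sqrt{2/3}$ and $0<a<b<1$. Then $C_\beta\in(0,\infty)$ and the following holds as $t\to\infty$.
\begin{enumerate}
\item If $\beta=\sqrt{2/3}$, then
\[
\E[\nu_{\beta,t}([a,1])]\sim3C_\beta\,(at)^{-1/2}\e^{-at/3}.
\]
\item If $\sqrt{2/3}<\beta<\sqrt2$, then
\[
\E[\nu_{\beta,t}([a,1])]\sim\frac{C_\beta}{\mu}\,(at)^{-3/2}\e^{-\mu at}.
\]
\item If $\beta\geq\sqrt2$, then the Derrida--Mottishaw formula \eqref{eq:DM} holds. If $\beta=\sqrt2$, it also holds with $b=1$, that is,
\[
\E[\nu_{\sqrt2,t}([a,1])]\sim\sqrt{\frac{1-a}{\pi at}}.
\]
\end{enumerate}
\end{theorem}

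It follows from a local estimate, which is not restricted to splitting times of order $t$.

\begin{theorem}\label{thm:local}
Let $\beta\geq\sqrt{2/3}$. There are functions $\rho_t\colon(0,t)\to[0,\infty]$ such that $\E[\nu_{\beta,t}(A)]=\int_{tA}\rho_t(s)\dd s$ for all Borel sets $A\subset(0,1)$ and, as $\min(s,t-s)\to\infty$,
\[
\rho_t(s)\sim\begin{cases}
C_\beta\,s^{-1/2}\e^{-s/3}&\text{if }\beta=\sqrt{2/3},\\[1ex]
C_\beta\,s^{-3/2}\e^{-\mu s}\left(\dfrac{t}{t-s}\right)^{\gamma}&\text{if }\beta>\sqrt{2/3}.
\end{cases}
\]
Moreover, $C_\beta=1/(\beta\sqrt{2\pi})$ for every $\beta\geq\sqrt2$.
\end{theorem}

The last theorem confirms the prediction of \cite{CP} on the typical overlap distribution, and gives the exponent and the limit law.

\begin{theorem}\label{thm:typical}
Let $\beta\geq\sqrt2$ and $0<a<b<1$. Then
\[
t^{\beta/\sqrt2}\,\nu_{\beta,t}([a,b])\xrightarrow[t\to\infty]{}\bigl(c_\beta M_\beta(a,b)\bigr)^{2/\alpha}\,\frac{S'}{S(1)^2},\quad\text{in distribution},
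\]
where $S'$ is independent of $S$ with $\E[\e^{-\theta S'}]=\exp(-\theta^{\alpha/2})$, and
\[
c_\beta=\frac{\Gamma(1-\alpha/2)}{2\sqrt\pi}\,\E\bigl[\Delta(1)^{\alpha/2}\bigr]\in(0,\infty).
\]
\end{theorem}

\begin{remark}
For $\beta=\sqrt2$ we have $S(1)=1$ and $c_\beta=1/2$. The limit of $t\,\nu_{\sqrt2,t}([a,b])$ is then the L\'evy distribution with Laplace transform $\theta\mapsto\exp\bigl(-\sqrt\theta\,(\sqrt{1/a-1}-\sqrt{1/b-1})\bigr)$.
\end{remark}

\subsection{Comments, related literature and heuristics}

\paragraph{Mean overlap distribution.}
Derrida and Spohn \cite{DS} observed that the Laplace transform of the partition function solves the F-KPP equation. Derrida and Mottishaw \cite{DM16} expressed the mean overlap distribution through the linearization of this equation, and used this representation for their numerics. Our starting point, Lemma~\ref{lem:formula}, is a Feynman--Kac version of it, in which pairs of particles are sorted by their splitting time. The common ancestor becomes a Brownian motion which is killed, in the frame of the front, at a rate close to $2\omega$.

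This killing acts as a soft wall. It is an exact counterpart of the barrier by which Chataignier and Pain explain the polynomial factors in \eqref{eq:CP}. In the ballot estimate, the distance to the wall is replaced by $\phi$, so that the two ends of the common trajectory contribute the factors $I_\beta$ and $J_\beta$. At speed $\sqrt2$, the function $\phi$ is a multiple of $\e^{\sqrt2x}\omega'(x)$, and an integration by parts gives $I_\beta J_\beta=1/4$. This is why the prefactor in \eqref{eq:DM} is explicit.

The analysis of F-KPP fronts through the Feynman--Kac formula is due to Bramson \cite{Bramson}. For potentials that do not depend on time, Sturm--Liouville functions such as $\phi$ are familiar from the penalization results of Roynette, Vallois and Yor \cite{RVY}. Our potentials depend on time and move logarithmically. To control them, we combine a martingale with a correlation inequality, a device used for moving boundaries in, e.g., \cite{DSW}.

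\paragraph{Typical overlap distribution.}
Here is a heuristic for the exponent in Theorem~\ref{thm:typical}. During $[at,bt]$, the closest approach of the BBM to the line $s\mapsto\sqrt2s$ is at distance $\frac1{2\sqrt2}\log t+O(1)$. The particles achieving it are those which cause the $1$-stable fluctuations of the derivative martingale found by Maillard and Pain \cite{MP1}. Each of them carries a share of $Z_\infty$ of order $t^{-1/2}$, so its descendants have a Gibbs weight of order $t^{-1/(2\alpha)}$. Squaring gives $t^{-\beta/\sqrt2}$. The mean is instead governed by the event, of probability of order $t^{-1/2}$, that some particle comes within a bounded distance of the line. This is the mechanism proposed in \cite{DM16}, and by Mueller and Munier \cite{MM} in connection with diffractive scattering.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the known results that we use, proves the Brownian estimates and sets up the Feynman--Kac representation. Theorems~\ref{thm:mean} and~\ref{thm:local} are proved in Section~\ref{sec:mean}, and Theorem~\ref{thm:typical} in Section~\ref{sec:typical}. From now on, $\beta\geq\sqrt{2/3}$. In particular $v<2$, and $v\leq2\beta$ with equality only for $\beta=\sqrt{2/3}$.

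\section{Preliminary results}\label{sec:prelim}

\subsection{The partition function}

Let $m(t)=vt-\frac{\gamma}{\sqrt2}\log(1+t)+m_0$, where $m_0$ is fixed in (F1) below. For $s\leq t$ and Borel $A\subset[0,t]$, define
\[
Y_t=\sum_{u\in\cN(t)}\e^{\beta(X_u(t)-m(t))},\qquad
N_t(A)=\sum_{u,u'\in\cN(t)}\e^{\beta(X_u(t)+X_{u'}(t)-2m(t))}\1_{d(u,u')\in A},
\]
and $Q_{s,t}=N_t([s,t])\leq Y_t^2$. Then $\nu_{\beta,t}([a,b])=N_t([at,bt])/Y_t^2$. If $Y_t^w$ denotes the contribution to $Y_t$ of the descendants of $w$, then $Q_{s,t}=\sum_{w\in\cN(s)}(Y_t^w)^2$ a.s. We also set
\[
n_s(z)=\sqrt{2/\pi}\,s^{-3/2}z\,\e^{-z^2/2s}\1_{z>0}.
\]
We use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
\item If $\beta<\sqrt2$, we take $m_0=0$, so that $Y_t=W_t(\beta)\to W_\infty(\beta)$ a.s.\ and in $L^1$. If $\beta\geq\sqrt2$, we can choose $m_0$ so that $Y_t\to S(Z_\infty)$ in distribution. For $\beta=\sqrt2$, this is the convergence $\sqrt t\,W_t(\sqrt2)\to\sqrt{2/\pi}\,Z_\infty$ in probability \cite{AS,MP1}. For $\beta>\sqrt2$, it is Bramson's convergence theorem \cite{Bramson} for the initial condition $1-\exp(-\e^{-\beta x})$, combined with \cite{LS}; see also \cite{BRV} and \cite[Remark~2.7]{Bonnefont}.
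\item If $\beta\geq\sqrt2$, then $\frac12\omega''+\sqrt2\,\omega'+\omega-\omega^2=0$, and $\omega(x)\sim x\e^{-\sqrt2x}$ as $x\to\infty$ \cite{LS}.
\item For $r\geq0$, we have $Z_\infty=\sum_{w\in\cN(r)}\e^{\sqrt2X_w(r)-2r}Z_\infty^{(w)}$ a.s., where the $Z_\infty^{(w)}$ are, given $\cF_r$, independent copies of $Z_\infty$. Moreover, $\P(Z_\infty>z)\leq C/z$ for $z>0$. See \cite{BBS,MP1}.
\item For every bounded continuous $f\colon\R\to\R$,
\[
\sqrt t\sum_{u\in\cN(t)}\e^{\sqrt2X_u(t)-2t}f\Bigl(\frac{\sqrt2t-X_u(t)}{\sqrt t}\Bigr)\xrightarrow[t\to\infty]{}Z_\infty\int f(z)\,n_1(z)\dd z,\quad\text{in probability}.
\]
This is \cite[Theorem~1.2]{Madaule}, together with \cite{AS}, for branching random walks; see \cite{MZ,MP2} for the BBM.
\end{enumerate}

Facts (F3) and (F4) are only needed for Theorem~\ref{thm:typical}. By (F1), $1-\E[\exp(-\e^{-\beta x}Y_t)]\to\omega(x)$ for all $x$. The limit in (F1) is positive and finite, and $\log Y_t$ is a.s.\ bounded on bounded time intervals, so
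\begin{equation}\label{eq:tight}
\text{the family }(\log Y_t)_{t\geq0}\text{ is tight.}
\end{equation}
In all cases, $\omega$ decreases from $1$ to $0$ and $\omega(x)\leq C\e^{-cx}$.

\subsection{Brownian estimates}

Under $\bP_x$, let $B$ be a Brownian motion started at $x$. Write $g_s(z,z')$ for its transition density and $g_s^+(z,z')=g_s(z,z')-g_s(z,-z')$. Gaussian computations give, for $z>0$,
\begin{equation}\label{eq:CK}
\int g_r^+(z,z')\,n_s(z')\dd z'=n_{r+s}(z),\qquad\int n_r(z')\,n_s(z')\dd z'=\sqrt{2/\pi}\,(r+s)^{-3/2}.
\end{equation}

\begin{lemma}\label{lem:phi}
Problem \eqref{eq:phi} has a unique solution. It is positive and convex, $\phi'(-\infty)=0$, and $\phi(x)-x^+$ is bounded. Every solution of $f''=4\omega f$ vanishing at $-\infty$ is a multiple of $\phi$.
\end{lemma}

\begin{proof}
Let $\phi_0$ be the solution of the differential equation which, for $x\leq0$, equals $\bE_x[\exp(-2\int_0^\zeta\omega(B_r)\dd r)]$, where $\zeta$ is the hitting time of $0$. It vanishes at $-\infty$, and it is positive, convex and increasing on $\R$. For $x\geq0$, convexity gives $\phi_0(x)\leq C(1+x)\phi_0'(x)$, whence $(\log\phi_0')'\leq C(1+x)\omega(x)$. So $\phi_0'$ has a finite positive limit at $+\infty$, and $\phi_0''$ decays exponentially there. The function $\phi=\phi_0/\phi_0'(+\infty)$ has the stated properties. Finally, if a solution $f$ vanishes at $-\infty$, then so do $f''$ and therefore $f'$. The Wronskian of $f$ and $\phi$, which is constant, is thus zero.
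\end{proof}

For $\kappa>0$, let $\Phi_\kappa(x)=1+x$ if $x\geq0$, and $\Phi_\kappa(x)=(1+x^2)^{2\kappa}\e^{\kappa x}$ if $x<0$.

\begin{lemma}\label{lem:survival}
Let $\kappa>0$, $L\geq0$, $f(r)=L+2\log(1+r)$ and $D_T=\exp(-\frac{\kappa^2}2\int_0^T\1_{B_r\leq-f(r)}\dd r)$. There is $C>0$ such that, for all $T>0$ and $x\geq-\sqrt T$,
\[
\bE_x\bigl[(\sqrt T+B_T^+)D_T\bigr]\leq C\,\Phi_\kappa(x).
\]
In particular, $\bE_x[D_T]\leq C(1+x^+)/\sqrt T$ for all $x\in\R$.
\end{lemma}

\begin{proof}
Let $h(z)=\e^{\kappa z}$ for $z\leq0$ and $h(z)=1+\kappa z$ for $z\geq0$. Then $h$ is $C^1$, $h''=\kappa^2h\1_{(-\infty,0)}$ away from $0$, and $0\leq h'\leq\kappa\min(h,1)$. By It\^o's formula, $\Theta(r)=\bE_x[h(B_r+f(r))D_r]$ satisfies
\begin{equation}\label{eq:gronwall}
\Theta'(r)=f'(r)\,\bE_x[h'(B_r+f(r))D_r]\leq\kappa f'(r)\min\bigl(\Theta(r),\bE_x[D_r]\bigr).
\end{equation}
Both $h(B_r+f(r))$ and $D_r$ are non-decreasing functionals of the path. They are therefore positively correlated, by Harris' inequality applied to the independent increments of a discretization of $B$. Hence
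\begin{equation}\label{eq:harris}
\Theta(r)\geq\kappa\,\bE_x[B_r^+]\,\bE_x[D_r]\geq c\sqrt r\,\bE_x[D_r]\qquad\text{whenever }x\geq-\sqrt r.
\end{equation}
Let $r_0=\max(1,(x^-)^2)$. In \eqref{eq:gronwall}, we use the first term of the minimum for $r\leq r_0$, and the second one together with \eqref{eq:harris} for $r>r_0$. This gives, for all $T$,
\[
\Theta(T)\leq h(x+L)\,(1+r_0)^{2\kappa}\exp\Bigl(C\int_1^\infty\frac{f'(r)}{\sqrt r}\dd r\Bigr)\leq C\,\Phi_\kappa(x).
\]
The first claim follows from \eqref{eq:harris} and $\kappa\bE_x[B_T^+D_T]\leq\Theta(T)$. The second one follows because $\bE_x[D_T]$ is non-decreasing in $x$.
\end{proof}

\begin{lemma}\label{lem:green}
For all $L\geq0$ and $\varepsilon>0$,
\[
\sup_{x\in\R}\bE_x\Bigl[\int_0^\infty\exp\Bigl(-\frac12\int_0^s\1_{B_r\leq-L}\dd r\Bigr)\e^{-\varepsilon B_s^+}\dd s\Bigr]<\infty.
\]
\end{lemma}

\begin{proof}
We may assume $L=0$ and $\varepsilon<1$. Let $h(z)=2-\e^{-\varepsilon z}$ for $z\geq0$ and $h(z)=1-\varepsilon+\varepsilon\e^z$ for $z\leq0$. This function is $C^1$, takes values in $[0,2]$, and satisfies $\frac12h''(z)-\frac12\1_{z\leq0}h(z)\leq-c\,\e^{-\varepsilon z^+}$ for $z\neq0$. By It\^o's formula, the expectation is at most $2/c$.
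\end{proof}

The next result is a ballot theorem for a soft wall that depends on time.

\begin{proposition}\label{prop:ballot}
Let $T_n\to\infty$, $y_0\in\R$, and let $V_n\colon[0,T_n]\times\R\to[0,2]$ be measurable. Assume that $V_n(r,z)\to2\omega(z-y_0)$ for all $r$ and $z$, and that, with constants independent of $n$,
\begin{equation}\label{eq:admissible}
\tfrac12\1_{z\leq-L-2\log(1+r)}\leq V_n(r,z)\leq C\e^{-cz}.
\end{equation}
Then, for each $x\in\R$, the finite measures
\[
\pi_n(\dd z)=\sqrt{T_n}\;\bE_x\Bigl[\exp\Bigl(-\int_0^{T_n}V_n(r,B_r)\dd r\Bigr);\ \frac{B_{T_n}}{\sqrt{T_n}}\in\dd z\Bigr]
\]
converge weakly to $\phi(x-y_0)\,n_1(z)\dd z$.
\end{proposition}

\begin{proof}
By translation, we may take $y_0=0$. Write $T=T_n$ and $D_r=\exp(-\int_0^rV_n(q,B_q)\dd q)$. Constants may depend on $x$, but not on $n$.

\textbf{Tightness:} For $r\leq T$ larger than some constant,
\begin{equation}\label{eq:three}
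\bE_x[D_r]\leq\frac C{\sqrt r},\qquad\bE_x[B_r^+D_r]\leq C,\qquad\bE_x\bigl[(1+|B_r|)D_r\1_{B_r\leq-r^{1/4}}\bigr]\leq C\e^{-cr^{1/4}}.
\end{equation}
The first two bounds come from Lemma~\ref{lem:survival} with $\kappa=1$. For the third, note that, outside an event of probability at most $C\e^{-cr^{1/4}}$, the path stays within $r^{1/4}/2$ of $B_r$ during $[r-r^{1/4},r]$. If it does and $B_r\leq-r^{1/4}$, then $D_r\leq\e^{-r^{1/4}/2}$ by \eqref{eq:admissible}. The factor $1+|B_r|$ is handled by the Cauchy--Schwarz inequality.

By \eqref{eq:three}, the quantities $\int(1+z^+)\pi_n(\dd z)$ are bounded and $\pi_n((-\infty,-T^{-1/4}])\to0$. By the Markov property at time $T/2$, the densities of the $\pi_n$ are uniformly bounded. So $(\pi_n)$ is relatively compact, and its limit points are carried by $(0,\infty)$. A finite measure on $(0,\infty)$ is determined by its sine transform, and $\int\sin(\xi z)n_1(z)\dd z=\xi\e^{-\xi^2/2}$. It therefore suffices to prove that, for each $\xi\in\R$,
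\begin{equation}\label{eq:sine}
\e^{\xi^2/2}\int\sin(\xi z)\,\pi_n(\dd z)\xrightarrow[n\to\infty]{}\xi\,\phi(x).
\end{equation}

\textbf{Identification of the limit:} The process $\Xi_r=\sqrt T\,\e^{\xi^2r/2T}\sin(\xi B_r/\sqrt T)$, $r\leq T$, is a martingale with $|\Xi_r|\leq C|B_r|$. For fixed large $R$, the left-hand side of \eqref{eq:sine} equals
\begin{equation}\label{eq:stopping}
\bE_x[\Xi_TD_T]=\bE_x[\Xi_RD_R]-\int_R^T\bE_x[\Xi_rV_n(r,B_r)D_r]\dd r.
\end{equation}
By \eqref{eq:admissible} and \eqref{eq:three}, the event $\{|B_r|>r^{1/4}\}$ contributes $O(\e^{-cr^{1/4}})$ to the integrand. Since $\bE_x[V_n(r,B_r)D_r]=-\frac{\dd}{\dd r}\bE_x[D_r]$ for a.e.\ $r$, an integration by parts bounds the rest of the integral in absolute value by
\[
CR^{1/4}\,\bE_x[D_R]+C\int_R^Tr^{-3/4}\,\bE_x[D_r]\dd r\leq CR^{-1/4}.
\]
As $n\to\infty$, we have $\bE_x[\Xi_RD_R]\to\xi\,\bE_x[B_RD_R^\infty]$, where $D_r^\infty=\exp(-2\int_0^r\omega(B_q)\dd q)$. By \eqref{eq:phi}, $\phi(B_r)D_r^\infty$ is a martingale. Moreover, $|\phi(z)-z|\leq C+z^-$, and $D^\infty$ also satisfies \eqref{eq:three}. Hence
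\[
\bigl|\bE_x[B_RD_R^\infty]-\phi(x)\bigr|\leq\bE_x[(C+B_R^-)D_R^\infty]\leq CR^{-1/4}.
\]
Letting $n\to\infty$ and then $R\to\infty$ in \eqref{eq:stopping} proves \eqref{eq:sine}.
\end{proof}

\subsection{Change of measure}\label{sec:change}

Fix $\lambda>0$ and $\eta\geq0$; constants may depend on them. Let $0<\sigma\leq t$. For $r\in[0,\sigma]$ and $y\in\R$, set
\begin{gather*}
\cE_r(y)=\exp\bigl(-\lambda\e^{-\beta y}Y_{t-r}-\eta\e^{-2\beta y}Q_{\sigma-r,t-r}\bigr),\\
U_r(y)=1-\E[\cE_r(y)],\qquad G_r(y)=\E\bigl[\e^{-\beta y}Y_{t-r}\,\cE_r(y)\bigr],\qquad F_r(y)=\e^{vy}G_r(y)^2,\\
\ell(r)=vr-m(t)+m(t-r)=\frac\gamma{\sqrt2}\log\frac{1+t}{1+t-r}.
\end{gather*}
For $0<s\leq\sigma$, define the kernel $K_s$ by
\[
K_s(x,y)\dd y=\bE_x\Bigl[\exp\Bigl(-2\int_0^sU_r(B_r-\ell(r))\dd r\Bigr);\ B_s-\ell(s)\in\dd y\Bigr],
\]
taking the version of the density given by Brownian bridges. The dependence on $(\lambda,\eta,\sigma,t)$ is kept implicit. We call $(\lambda,\eta,\sigma)=(1,0,t)$ the \emph{basic case}. It is the only one needed in Section~\ref{sec:mean}.

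\begin{lemma}\label{lem:formula}
For all $x\in\R$ and Borel $A\subset[0,\sigma)$,
\[
\E\bigl[\e^{-2\beta x}N_t(A)\,\cE_0(x)\bigr]=2\e^{-vx}\int_A\e^{-\mu s}\Bigl(\frac{1+t}{1+t-s}\Bigr)^\gamma\int_\R K_s(x,y)F_s(y)\dd y\dd s.
\]
\end{lemma}

\begin{proof}
Let $\P^{(s)}$ be the law of the following system. A spine follows a Brownian motion $(X(r))_{r\leq s}$ and emits independent BBMs at the points of an independent Poisson process of rate $2$. At time $s$, it splits into two further independent BBMs, and this branching event is marked. Particles branch at rate $1$, so the compensation formula and the spinal decomposition of Chauvin and Rouault \cite{CR88} give
\begin{equation}\label{eq:spine}
\E\Bigl[\sum_{\mathfrak b}\Psi(\mathfrak b)\Bigr]=\int_0^\infty\e^s\,\E^{(s)}[\Psi]\dd s.
\end{equation}
Here $\mathfrak b$ ranges over the branching events, and $\Psi$ is any non-negative functional of the BBM and of a marked branching event.

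Put $B_r=x+vr-X(r)$. By Girsanov's theorem, we may regard $B$ as having law $\bP_x$, provided that the weight $\e^s$ is replaced by
\begin{equation}\label{eq:weight}
\e^{-\mu s+v(B_s-x)}=\e^{-\mu s-vx}\Bigl(\frac{1+t}{1+t-s}\Bigr)^\gamma\e^{v(B_s-\ell(s))}.
\end{equation}
If $s<\sigma$, the pair $(\e^{-\beta x}Y_t,\e^{-2\beta x}Q_{\sigma,t})$ is the sum of the contributions of the subtrees attached to the spine. Given the spine and the birth times, they are independent, and a subtree born at time $r$ contributes a copy of
\begin{equation}\label{eq:subtree}
\bigl(\e^{-\beta y}Y_{t-r},\ \e^{-2\beta y}Q_{\sigma-r,t-r}\bigr),\qquad y=B_r-\ell(r).
\end{equation}
Now group the ordered pairs $(u,u')$ in $N_t(A)$ according to the branching event which separates them, and apply \eqref{eq:spine}. The two subtrees born at time $s$ give the factor $2G_s(B_s-\ell(s))^2$. By the exponential formula for Poisson processes, the others give $\exp(-2\int_0^sU_r(B_r-\ell(r))\dd r)$.
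\end{proof}

\subsection{Estimates on the kernel}

By \eqref{eq:tight}, $U_r(y)\to1$ as $y\to-\infty$, uniformly in $r,\sigma,t$. So, for each $\kappa\in(0,2)$, there is $L>0$ such that
\begin{equation}\label{eq:lower}
2U_r(y)\geq\kappa^2/2\qquad\text{for all }y\leq-L\text{ and }r\leq\sigma\leq t.
\end{equation}
Seen from the two ends of the path, the potentials in $K_s$ are
\[
V^{\to}(r,z)=2U_r(z-\ell(r)),\qquad V^{\gets}(r,z)=2U_{s-r}\bigl(z+\ell(s)-\ell(s-r)\bigr).
\]
We have $\ell\geq0$ and
\begin{equation}\label{eq:ell}
\ell(r)\leq1\ \text{ for }r\leq s/3,\qquad0\leq\ell(s)-\ell(s-r)\leq2\log\Bigl(1+\frac r{1+t-s}\Bigr)\ \text{ for }r\leq s.
\end{equation}
Thus $V^{\to}\geq\kappa^2/2$ when $z\leq-L$, and $V^{\gets}\geq\kappa^2/2$ when $z\leq-L-2\log(1+r)$.

Let $T=s/3$ and $\delta=\ell(s)/\sqrt T$. Let $\pi_x^{\to}$ be the measure defined as in Proposition~\ref{prop:ballot} with horizon $T$, potential $V^{\to}$ and starting point $x$. Define $\pi_y^{\gets}$ in the same way from $V^{\gets}$ and $y$. For $j\in\{1,2\}$, let
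\[
k_j(z,z')=g_j(z,z'+\delta)\;\bE\Bigl[\exp\Bigl(-T\int_0^jV^{\to}\bigl((2-j+q)T,\sqrt T\,\mathsf b_q\bigr)\dd q\Bigr)\Bigr]\leq1,
\]
where $\mathsf b$ is a Brownian bridge of length $j$ from $z$ to $z'+\delta$. The Markov property, time reversal on $[2T,3T]$ and Brownian scaling give
\begin{equation}\label{eq:split}
K_s(x,y)=\frac1T\int k_2\Bigl(\frac x{\sqrt T},z'\Bigr)\pi_y^{\gets}(\dd z')=\frac1{T^{3/2}}\iint k_1(z,z')\,\pi_x^{\to}(\dd z)\,\pi_y^{\gets}(\dd z').
\end{equation}

\begin{lemma}\label{lem:Kbounds}
Let $\kappa\in(0,2)$. For all $0<s\leq\sigma\leq t$ and $x,y\in\R$, we have $K_s(x,y)\leq C(1+y^+)/s$. If $x\geq-\sqrt{s/3}$, then
\[
K_s(x,y)\leq\frac{C\,\Phi_\kappa(x)(1+y^+)}{s^{3/2}},\qquad\int_\R K_s(x,y)\dd y\leq\frac{C\,\Phi_\kappa(x)}{\sqrt s}.
\]
With $\kappa=1$, the same bounds hold for the kernel $K_s'$ obtained by replacing $2U_r$ with $U_r$.
\end{lemma}

\begin{proof}
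For the two pointwise bounds, use $k_j\leq1$ in \eqref{eq:split} and estimate the total masses of $\pi_x^{\to}$ and $\pi_y^{\gets}$ by Lemma~\ref{lem:survival}. The integral bound is Lemma~\ref{lem:survival} with horizon $s$. Only the lower bound on the potential has been used. Since $U_r\geq1/2$ on $(-\infty,-L]$ for some $L$, the argument also applies to $K'_s$.
\end{proof}

\begin{lemma}\label{lem:moments}
For $0<p<\min(\alpha,1)$, we have $\sup_{t\geq0}\E[Y_t^p]<\infty$. Consequently, uniformly in $r\leq\sigma\leq t$ and $y\in\R$,
\begin{equation}\label{eq:upper}
U_r(y)+G_r(y)\leq C\e^{-p\beta y^+},\qquad\text{and}\qquad F_r(y)\leq C\e^{-c|y|}\ \text{ if }\beta>\sqrt{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
If $\beta<\sqrt2$ or $t\leq1$, then $\E[Y_t]\leq C$. Assume $\beta\geq\sqrt2$ and $t\geq1$, and consider the basic case. By \cite{McKean}, $\mathsf u(t,x)=1-\E[\exp(-\sum_{u\in\cN(t)}\e^{\beta(X_u(t)-x)})]$ solves $\partial_t\mathsf u=\frac12\partial_x^2\mathsf u+(1-\mathsf u)\mathsf u$. Since $U_r(y)=\mathsf u(t-r,m(t-r)+y)$, the Feynman--Kac formula and the change of measure \eqref{eq:weight} yield
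\[
U_0(x)=(1+t)^\gamma\,\e^{-\sqrt2x}\int_\R K_t'(x,y)\,\e^{\sqrt2y}\,U_t(y)\dd y.
\]
Here $U_t(y)\leq C\e^{-\beta y^+}$, because $Y_0$ is deterministic. We apply Lemma~\ref{lem:Kbounds}, using the bound of order $t^{-3/2}$ if $\beta>\sqrt2$ and the integral bound if $\beta=\sqrt2$. For $x\geq0$, this gives
\[
(1-\e^{-1})\,\P(Y_t\geq\e^{\beta x})\leq U_0(x)\leq C(1+x)\e^{-\sqrt2x},
\]
and the moment bound follows.

For general $(\lambda,\eta,\sigma)$, the inequality $Q_{\sigma-r,t-r}\leq Y_{t-r}^2$ gives $U_r(y)+G_r(y)\leq C\,\E[\min(1,\e^{-\beta y}Y_{t-r})]$, hence the first part of \eqref{eq:upper}. If $\beta>\sqrt{2/3}$, we can choose $p$ with $2p\beta>v$, which gives the second part.
\end{proof}

\begin{lemma}\label{lem:Klimits}
Consider a sequence of triples $s\leq\sigma\leq t$ along which $\min(s,t-s)\to\infty$, and fix $y\in\R$.
\begin{enumerate}
\item In the basic case, $s^{3/2}K_s(x,y)\to\sqrt{2/\pi}\,\phi(x)\phi(y)$ for each fixed $x\in\R$.
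\item Assume that there is $y_0\in\R$ such that $U_{s-r}(z)\to\omega(z-y_0)$ for all fixed $r\geq0$ and $z\in\R$. If $x/\sqrt s\to\xi\in(0,\infty)$, then $sK_s(x,y)\to n_1(\xi)\,\phi(y-y_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), in the basic case $U_r$ and $U_{s-r}$ both converge to $\omega$ for fixed $r$; we then set $y_0=0$. All these convergences are locally uniform, since the functions are monotone and $\omega$ is continuous. For fixed $r$, the shifts $\ell(r)$ and $\ell(s)-\ell(s-r)$ tend to $0$. By \eqref{eq:lower}, \eqref{eq:ell} and \eqref{eq:upper}, both $V^{\to}$ and $V^{\gets}$ satisfy \eqref{eq:admissible} on $[0,T]$. Proposition~\ref{prop:ballot} therefore shows that $\pi_y^{\gets}\to\phi(y-y_0)n_1(z)\dd z$ and, in case (i), that $\pi_x^{\to}\to\phi(x)n_1(z)\dd z$.

We claim that $k_j\to g_j^+$ locally uniformly on $(0,\infty)^2$. By \eqref{eq:ell}, $\ell(s)\leq2\log(1+s)$. So $\delta\to0$ and, for all $r\leq s$,
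\[
\tfrac12\1_{z\leq-L}\leq V^{\to}(r,z)\leq C(1+s)^{C}\e^{-cz}.
\]
Let $(z,z')$ converge in $(0,\infty)^2$. Realize the bridges $\mathsf b$ as one standard bridge plus affine functions, so that they converge uniformly. The minimum of the limiting bridge is a.s.\ non-zero. The exponential in the definition of $k_j$ tends to $1$ if this minimum is positive, and to $0$ if it is negative. The claim follows from dominated convergence and the reflection principle.

The limiting measures are carried by $(0,\infty)$ and $k_j\leq1$, so we can pass to the limit in \eqref{eq:split}. By \eqref{eq:CK}, we get $T^{3/2}K_s(x,y)\to\sqrt{2/\pi}\,3^{-3/2}\phi(x)\phi(y)$ in case (i). In case (ii), we get $TK_s(x,y)\to n_3(\sqrt3\,\xi)\phi(y-y_0)=\frac13n_1(\xi)\phi(y-y_0)$. It remains to recall that $s=3T$.
\end{proof}

\section{Proof of Theorems~\ref{thm:mean} and~\ref{thm:local}}\label{sec:mean}

We work in the basic case. For $Y>0$, we have $Y^{-2}=\beta\int_\R\e^{-2\beta x}\exp(-\e^{-\beta x}Y)\dd x$. Integrating Lemma~\ref{lem:formula} over $x$ thus shows that $\E[\nu_{\beta,t}(A)]=\int_{tA}\rho_t(s)\dd s$ for $A\subset(0,1)$, with
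\begin{equation}\label{eq:rho}
\rho_t(s)=2\beta\,\e^{-\mu s}\Bigl(\frac{1+t}{1+t-s}\Bigr)^\gamma\cI_s(F_s),\qquad\cI_s(F)=\iint\e^{-vx}K_s(x,y)F(y)\dd x\dd y.
\end{equation}
The terms $u=u'$ are computed in the same way, with a spine which runs until time $t$ and has no final splitting:
\begin{equation}\label{eq:atom}
\E[\nu_{\beta,t}(\{1\})]=\beta\,\e^{-\mu t}(1+t)^\gamma\,\cI_t(\tilde F),\qquad\tilde F(y)=\e^{vy}(\e^{-\beta y}Y_0)^2\exp(-\e^{-\beta y}Y_0).
\end{equation}

\subsection{The density of the splitting time}

We first discard the starting points that are not covered by Lemma~\ref{lem:Kbounds}.

\begin{lemma}\label{lem:left}
There are $s_0,C,c>0$ such that, for $s_0\leq s\leq t$ and $F\in\{F_s,\tilde F\}$, the region $x<-\sqrt{s/3}$ contributes at most $C\e^{-c\sqrt s}$ to $\cI_s(F)$.
\end{lemma}

\begin{proof}
We have $F\leq C$. For $\tilde F$, this holds because $v\leq2\beta$. For $F_s$, it follows from \eqref{eq:upper} if $\beta>\sqrt{2/3}$, while for $\beta=\sqrt{2/3}$,
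\begin{equation}\label{eq:Fthreshold}
F_s(y)=\E\bigl[W_{t-s}(\beta)\exp(-\e^{-\beta y}W_{t-s}(\beta))\bigr]^2\leq1.
\end{equation}
Moreover, $\int\e^{-vy}F(y)\dd y\leq1/\beta$. For $\tilde F$ this is a direct computation, and for $F_s$ it follows from $G_s\leq1$ and $\int G_s(y)\dd y=1/\beta$.

Fix $\kappa\in(v,2)$, take $L$ as in \eqref{eq:lower}, and let $s_0=3L^2$. Let $\zeta$ be the hitting time of $-L$. For $x<-L$, the potential is at least $\kappa^2/2$ until time $\zeta$, so
\[
\int K_s(x,y)F(y)\dd y\leq C\,\bE_x\bigl[\e^{-\kappa^2\zeta/2}\bigr]+\e^{-\kappa^2s/2}\,\bE_x[F(B_s-\ell(s))].
\]
The first expectation equals $\e^{\kappa(x+L)}$, and its integral against $\e^{-vx}$ over $x<-\sqrt{s/3}$ is $O(\e^{-c\sqrt s})$. For the second one,
\[
\int_\R\e^{-vx}\,\bE_x[F(B_s-\ell(s))]\dd x=\e^{v^2s/2-v\ell(s)}\int_\R\e^{-vy}F(y)\dd y\leq\frac{\e^{v^2s/2}}\beta.
\]
Since $\kappa>v$, the lemma follows.
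\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $\kappa\in(v,2)$, so that $\e^{-vx}\Phi_\kappa(x)$ is integrable on $\R$. Consider any sequence along which $\min(s,t-s)\to\infty$. By Lemma~\ref{lem:left}, we may restrict $\cI_s(F_s)$ to $x\geq-\sqrt{s/3}$.

\textbf{Case $\beta>\sqrt{2/3}$:} By Lemma~\ref{lem:Kbounds} and \eqref{eq:upper},
\begin{equation}\label{eq:dom1}
s^{3/2}\e^{-vx}K_s(x,y)F_s(y)\leq C\e^{-vx}\Phi_\kappa(x)\,(1+y^+)\e^{-c|y|}.
\end{equation}
By (F1), $G_s(y)\to-\omega'(y)/\beta$. Lemma~\ref{lem:Klimits}(i) and dominated convergence now give
\[
s^{3/2}\,\cI_s(F_s)\longrightarrow\sqrt{2/\pi}\;\frac{I_\beta J_\beta}{\beta^2}\in(0,\infty).
\]
In view of \eqref{eq:rho}, this is the announced equivalent.

\textbf{Case $\beta=\sqrt{2/3}$:} Here $\ell=0$ and $\mu=1/3$. By Lemma~\ref{lem:Kbounds} and \eqref{eq:Fthreshold},
\begin{equation}\label{eq:dom2}
\sqrt s\int K_s(x,y)F_s(y)\dd y\leq C\,\Phi_\kappa(x).
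\end{equation}
The additive martingale is uniformly integrable, so \eqref{eq:Fthreshold} shows that $F_s(y)\to1$ as $y\to\infty$, uniformly in $s$ and $t$. By Proposition~\ref{prop:ballot} with horizon $s$ and potential $2U_r$, the left-hand side of \eqref{eq:dom2} tends to $\phi(x)\int n_1(z)\dd z=\sqrt{2/\pi}\,\phi(x)$. Hence $\sqrt s\,\cI_s(F_s)\to\sqrt{2/\pi}\,I_\beta\in(0,\infty)$. This gives the result, since $2\beta\sqrt{2/\pi}=4/\sqrt{3\pi}$.

\textbf{The constant for $\beta\geq\sqrt2$:} Differentiating the equation in (F2), we see that $f(x)=-\e^{\sqrt2x}\omega'(x)$ solves $f''=4\omega f$. It vanishes at $-\infty$ because $\omega'$ is bounded. By Lemma~\ref{lem:phi}, $f$ is a multiple of $\phi$. Comparing $\phi(x)\sim x$ with $\omega(x)\sim x\e^{-\sqrt2x}$ identifies the multiple:
\[
-\e^{\sqrt2x}\omega'(x)=\sqrt2\,\phi(x).
\]
Therefore $I_\beta=-\frac1{\sqrt2}\int\omega'=\frac1{\sqrt2}$. Since $\omega\phi^2$ vanishes at $\pm\infty$, an integration by parts and \eqref{eq:phi} give
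\begin{equation}\label{eq:J}
J_\beta=-\sqrt2\int\phi^2\omega'=2\sqrt2\int\omega\phi\phi'=\frac{\sqrt2}2\int\phi''\phi'=\frac{\sqrt2}4.
\end{equation}
Thus $I_\beta J_\beta=1/4$ and $C_\beta=1/(\beta\sqrt{2\pi})$.
\end{proof}

The bounds \eqref{eq:dom1} and \eqref{eq:dom2} do not require $t-s$ to be large, and they also hold with $\tilde F$ in place of $F_s$. Let $k=1/2$ if $\beta=\sqrt{2/3}$, and $k=3/2$ otherwise. Together with \eqref{eq:rho}, \eqref{eq:atom} and Lemma~\ref{lem:left}, these bounds show that, for $s_0\leq s<t$,
\begin{equation}\label{eq:uniform}
\rho_t(s)\leq Cs^{-k}\e^{-\mu s}\Bigl(\frac{1+t}{1+t-s}\Bigr)^\gamma,\qquad\E[\nu_{\beta,t}(\{1\})]\leq Ct^{\gamma-k}\e^{-\mu t}.
\end{equation}

\subsection{High temperature}

\begin{proof}[Proof of Theorem~\ref{thm:mean}(i) and (ii)]
Here $\gamma=0$ and $\mu>0$. The equivalent of Theorem~\ref{thm:local} is uniform in $s\in[at,bt]$, so
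\[
\E[\nu_{\beta,t}([a,b])]\sim C_\beta\int_{at}^{bt}s^{-k}\e^{-\mu s}\dd s\sim\frac{C_\beta}\mu(at)^{-k}\e^{-\mu at}.
\]
By \eqref{eq:uniform}, $\E[\nu_{\beta,t}([b,1])]=O(\e^{-\mu bt})$, which is negligible.
\end{proof}

\subsection{Critical and low temperature}

\begin{proof}[Proof of Theorem~\ref{thm:mean}(iii)]
Now $\mu=0$, and Theorem~\ref{thm:local} gives
\[
\E[\nu_{\beta,t}([a,b])]\sim\frac1{\beta\sqrt{2\pi}}\int_{at}^{bt}s^{-3/2}\Bigl(\frac t{t-s}\Bigr)^\gamma\dd s=\frac{M_\beta(a,b)}{\beta\sqrt{2\pi t}}.
\]
If $\beta=\sqrt2$ and $b\geq1/2$, then \eqref{eq:uniform} yields $\limsup_{t\to\infty}\sqrt t\,\E[\nu_{\beta,t}([b,1])]\leq C\sqrt{1-b}$, with $C$ independent of $b$. We let $b\to1$ and note that $M_{\sqrt2}(a,1)=2\sqrt{(1-a)/a}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:typical}}\label{sec:typical}

In this section $\beta\geq\sqrt2$, so that $v=\sqrt2$, $\mu=0$ and $\alpha\leq1$. Fix $0<a<b<1$ and let $\tau=(1-a)t$ and $\sigma=(b-a)t$. The descendants of a particle alive at time $at$ will be described by
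\[
Y^x=\e^{-\beta x}Y_\tau,\qquad Q^x=\e^{-2\beta x}Q_{\sigma,\tau},\qquad N^x=(Y^x)^2-Q^x=\e^{-2\beta x}N_\tau([0,\sigma)),
\]
for a suitable $x\in\R$. When studying these variables, we use the notation of Section~\ref{sec:change} with $\tau$ in place of $t$. The function $\ell$ is then bounded on $[0,\sigma]$, uniformly in $t$. For $\xi>0$, let
\[
H(\xi)=\frac{\sqrt2}4\int_0^{b-a}n_q(\xi)\Bigl(\frac{1-a}{1-a-q}\Bigr)^\gamma\dd q.
\]
This function is positive and continuous. It is bounded because $\int_0^\infty n_q(\xi)\dd q=2$.

\subsection{Reduction to a single subtree}

The theorem is a consequence of the next three lemmas, which are proved afterwards.

\begin{lemma}\label{lem:joint}
If $s,t\to\infty$ with $\limsup s/t<1$, then $(Y_t,Q_{s,t},Z_\infty)$ converges in distribution to $(S(Z_\infty),[S](Z_\infty),Z_\infty)$.
\end{lemma}

\begin{lemma}\label{lem:UI}
The quantity $\sup_{t\geq1,\,x\in\R}\e^{\sqrt2x}\,\E[\min(1,N^x)\1_{Y^x>R}]$ is finite for $R=0$ and tends to $0$ as $R\to\infty$.
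\end{lemma}

\begin{lemma}\label{lem:tail}
We have $c_\beta\in(0,\infty)$. If $t\to\infty$, $x/\sqrt t\to\xi\in(0,\infty)$ and $0\leq\delta_t\to0$, then
\[
\e^{\sqrt2x}\,\E\bigl[\e^{-\delta_tY^x}(1-\e^{-N^x})\bigr]\longrightarrow2\sqrt\pi\,c_\beta\,H(\xi).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Fix $\lambda,\theta>0$ and write $N=N_t([at,bt])$. Almost surely, $Y_t=\sum_wY_t^w$ and $N=\sum_wN^{[w]}$, where $w$ ranges over $\cN(at)$ and $N^{[w]}$ is the contribution of the pairs of descendants of $w$. Given $\cF_{at}$, the pairs $(\lambda Y_t^w,\theta t^{1/\alpha}N^{[w]})$ are independent and distributed as $(\delta_tY^{x_w},N^{x_w})$, where
\[
\delta_t=\lambda(\theta t^{1/\alpha})^{-1/2},\qquad x_w=m(t)-m(\tau)-X_w(at)-\frac1{2\beta}\log(\theta t^{1/\alpha}).
\]
Note that $x_w=\sqrt2at-X_w(at)+O(\log t)$, with a deterministic error term, and that
\[
\e^{-\sqrt2x_w}=\theta^{\alpha/2}\Bigl(\frac{1+t}{1+\tau}\Bigr)^\gamma\sqrt t\;\e^{\sqrt2X_w(at)-2at}.
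\]
By (F4) at time $at$,
\begin{equation}\label{eq:empirical}
\sum_w\e^{-\sqrt2x_w}\,\delta_{x_w/\sqrt t}\xrightarrow[t\to\infty]{}\frac{\theta^{\alpha/2}Z_\infty}{(1-a)^\gamma}\,n_a(\xi)\dd\xi,\quad\text{weakly, in probability}.
\end{equation}
The limit has no atom, so $\max_w\e^{-\sqrt2x_w}\to0$ in probability.

Let $A_w=\E[1-\e^{-\delta_tY^x}]$ and $A_w'=\E[\e^{-\delta_tY^x}(1-\e^{-N^x})]$, both evaluated at $x=x_w$. Then
\begin{equation}\label{eq:product}
\E\bigl[\e^{-\lambda Y_t-\theta t^{1/\alpha}N}\bigm|\cF_{at}\bigr]=\prod_w(1-A_w-A_w')=\E\bigl[\e^{-\lambda Y_t}\bigm|\cF_{at}\bigr]\prod_w\Bigl(1-\frac{A_w'}{1-A_w}\Bigr).
\end{equation}
Lemmas~\ref{lem:moments} and~\ref{lem:UI} give $A_w\leq C\e^{-cx_w}$ and $A_w'\leq C\e^{-\sqrt2x_w}$, so $\max_w(A_w+A_w')\to0$ in probability. Moreover, $\e^{\sqrt2x_w}A_w'$ is a deterministic function of $x_w/\sqrt t$. This function is bounded uniformly in $t$, and converges locally uniformly on $(0,\infty)$ by Lemma~\ref{lem:tail}. Using \eqref{eq:empirical} and then \eqref{eq:CK}, we obtain, in probability,
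\[
\sum_wA_w'\longrightarrow\frac{2\sqrt\pi\,c_\beta\,\theta^{\alpha/2}Z_\infty}{(1-a)^\gamma}\int_0^\infty n_a(\xi)H(\xi)\dd\xi=\vartheta Z_\infty,\qquad\vartheta=c_\beta M_\beta(a,b)\,\theta^{\alpha/2}.
\]
The last product in \eqref{eq:product} is $\cF_{at}$-measurable, lies in $[0,1]$, and thus converges in $L^1$ to $\e^{-\vartheta Z_\infty}$. Taking expectations and applying Lemma~\ref{lem:joint}, we get
\[
\E\bigl[\e^{-\lambda Y_t-\theta t^{1/\alpha}N}\bigr]=\E\bigl[\e^{-\lambda Y_t-\vartheta Z_\infty}\bigr]+o(1)\longrightarrow\E\bigl[\e^{-(\lambda^\alpha+\vartheta)Z_\infty}\bigr].
\]
Therefore $(Y_t,t^{1/\alpha}N)$ converges in distribution to
\[
\bigl(Z_\infty^{1/\alpha}S(1),\ (c_\beta M_\beta(a,b)Z_\infty)^{2/\alpha}S'\bigr),
\]
with $Z_\infty$, $S(1)$ and $S'$ independent. The variable $Z_\infty$ cancels in the ratio $\nu_{\beta,t}([a,b])=N/Y_t^2$, and the theorem follows since $1/\alpha=\beta/\sqrt2$.
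\end{proof}

\subsection{Joint convergence}

\begin{proof}[Proof of Lemma~\ref{lem:joint}]
Fix $r\geq s_0$. For $w\in\cN(r)$, let $z_w=\e^{\sqrt2X_w(r)-2r}Z_\infty^{(w)}$, so that $\sum_wz_w=Z_\infty$ by (F3). We have $m(t)-m(t-r)\to\sqrt2r$. By (F1) and the scaling property of $S$, conditionally on $\cF_r$, the variables $Y_t^w$ converge jointly in distribution to independent variables distributed as $S(z_w)$. These can be realized as the increments of $S$ along a subdivision of $[0,Z_\infty]$ with steps $z_w$. If $Q^{(r)}$ is the sum of the squares of these increments, we get
\[
(Y_t,Q_{r,t},Z_r)\xrightarrow[t\to\infty]{}(S(Z_\infty),Q^{(r)},Z_r),\quad\text{in distribution}.
\]
By (F3), $\P(\max_wz_w>\varepsilon\mid\cF_r)\leq CW_r(\sqrt2)/\varepsilon$, so the mesh of the subdivision tends to $0$ in probability as $r\to\infty$. Now $Q^{(r)}$ is the mass, for $\dd S\otimes\dd S$ on $(0,Z_\infty]^2$, of a set which contains the diagonal and lies within one mesh of it. Hence $Q^{(r)}\to[S](Z_\infty)$ in probability. Also $Z_r\to Z_\infty$ a.s. Finally, by \eqref{eq:uniform}, for $t$ large,
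\[
\E\Bigl[\frac{Q_{r,t}-Q_{s,t}}{Y_t^2}\Bigr]=\int_r^s\rho_t(q)\dd q\leq\frac C{\sqrt r}.
\]
Since $(Y_t)$ is tight, $Q_{r,t}-Q_{s,t}$ tends to $0$ in probability when $t\to\infty$ and then $r\to\infty$. We conclude by \cite[Theorem~3.2]{Billingsley}.
\end{proof}

\subsection{Uniform integrability}

\begin{proof}[Proof of Lemma~\ref{lem:UI}]
For $L\geq0$, let $\Omega_L$ be the event that $X_u(r)<\sqrt2r+x+L$ for all $r\geq0$ and $u\in\cN(r)$. The maximal inequality for the martingale $W_r(\sqrt2)$ gives $\P(\Omega_L^c)\leq\e^{-\sqrt2(x+L)}$. Choose $p\in(\alpha/2,\alpha)$ and $p'\in(0,\alpha-p)$. We will show that
\begin{equation}\label{eq:fractional}
\E\bigl[(N^x)^p\,(1+(Y^x)^{p'})\1_{\Omega_L}\bigr]\leq C_L\,\e^{-\sqrt2x},
\end{equation}
with $C_L$ independent of $t$ and $x$. The supremum in the lemma is then at most $\e^{-\sqrt2L}+C_L/(1+R^{p'})$ for every $L$, which proves both claims.

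The variable $N^x$ is the sum, over the branching events before time $\sigma$, of $2y_1y_2$, where $y_1$ and $y_2$ are the contributions to $Y^x$ of the two subtrees born at that event. By subadditivity, $(N^x)^p\leq\sum(2y_1y_2)^p$. We apply \eqref{eq:spine} and \eqref{eq:weight} to this sum. If $y_3,y_4,\dots$ are the contributions of the other subtrees attached to the spine, then $(Y^x)^{p'}\leq\sum_iy_i^{p'}$. By \eqref{eq:subtree}, Lemma~\ref{lem:moments} and the boundedness of $\ell$, a subtree born at time $r$ has a contribution whose conditional moment of order $q\in\{p,p',p+p'\}$ is at most $C\e^{-q\beta B_r}$. On $\Omega_L$, the marked event occurs before $\zeta=\inf\{r:B_r\leq-L\}$. The left-hand side of \eqref{eq:fractional} is therefore at most
\[
C\e^{-\sqrt2x}\,\bE_x\Bigl[\int_0^\zeta\e^{(\sqrt2-2p\beta)B_s}\Bigl(1+\e^{-p'\beta B_s}+\int_0^s\e^{-p'\beta B_r}\dd r\Bigr)\dd s\Bigr]\leq C_L\,\e^{-\sqrt2x}\,\bE_x[\cJ+\cJ^2],
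\]
where $\cJ=\int_0^\zeta\e^{-\varepsilon B_s^+}\dd s$ and $\varepsilon=\min(2p\beta-\sqrt2,\,p'\beta)>0$. By Lemma~\ref{lem:green}, $\sup_z\bE_z[\cJ]<\infty$. By the Markov property, $\bE_x[\cJ^2]\leq2(\sup_z\bE_z[\cJ])^2$. This proves \eqref{eq:fractional}.
\end{proof}

\subsection{Contribution of one subtree}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For $\lambda>0$ and $\eta\geq0$, define $\Lambda=\Lambda(\lambda,\eta)$ by $\E[\e^{-\lambda S(z)-\eta[S](z)}]=\e^{-z\Lambda}$. Explicitly, $\Lambda=\lambda$ if $\alpha=1$, and otherwise
\[
\Lambda=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty(1-\e^{-\lambda y-\eta y^2})\,y^{-1-\alpha}\dd y.
\]
In both cases, $\Lambda(h\lambda,h^2\eta)=h^\alpha\Lambda(\lambda,\eta)$ for $h>0$, and $\partial_\lambda^2\Lambda+\partial_\eta\Lambda=0$.

\textbf{Laplace transforms:} We first prove that
\begin{equation}\label{eq:laplace}
\e^{\sqrt2x}\,\E\bigl[N^x\e^{-\lambda Y^x-\eta Q^x}\bigr]\longrightarrow H(\xi)\,\frac{(\partial_\lambda\Lambda)^2}\Lambda.
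\end{equation}
By Lemma~\ref{lem:formula}, the left-hand side equals
\begin{equation}\label{eq:integral}
2\int_0^{b-a}\Bigl(\frac{1+\tau}{1+\tau-qt}\Bigr)^\gamma\int_\R tK_{qt}(x,y)F_{qt}(y)\dd y\dd q.
\end{equation}
Fix $q\in(0,b-a)$, and let $s=qt$ and $y_0=\frac1{\sqrt2}\log\Lambda$. For fixed $r$, Lemma~\ref{lem:joint} applies to the pair of times $(\sigma-s+r,\tau-s+r)$. With the homogeneity of $\Lambda$, it gives
\begin{gather*}
U_{s-r}(y)\longrightarrow1-\E\bigl[\exp(-\Lambda\e^{-\sqrt2y}Z_\infty)\bigr]=\omega(y-y_0),\\
G_s(y)\longrightarrow\partial_\lambda\bigl[\omega(y-y_0)\bigr]=-\frac{\partial_\lambda\Lambda}{\sqrt2\,\Lambda}\,\omega'(y-y_0).
\end{gather*}
By Lemma~\ref{lem:Klimits}(ii), $tK_{qt}(x,y)\to n_q(\xi)\phi(y-y_0)$. By Lemma~\ref{lem:Kbounds} and \eqref{eq:upper}, $tK_{qt}(x,y)F_{qt}(y)\leq Cq^{-1}\e^{-c|y|}$. The inner integral in \eqref{eq:integral} is thus at most $C/q$, and it converges to
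\[
n_q(\xi)\,\frac{(\partial_\lambda\Lambda)^2}{2\Lambda^2}\int_\R\e^{\sqrt2y}\phi(y-y_0)\,\omega'(y-y_0)^2\dd y=n_q(\xi)\,\frac{(\partial_\lambda\Lambda)^2}{2\Lambda}\,J_\beta,
\]
where $J_\beta=\sqrt2/4$ by \eqref{eq:J}. Dominated convergence applies to the part $q\geq\varepsilon$ of \eqref{eq:integral}, for any $\varepsilon>0$.

By \eqref{eq:lower}, \eqref{eq:upper} and the boundedness of $\ell$, the part $q<\varepsilon$ is at most
\[
C\,\bE_x\Bigl[\int_0^{\varepsilon t}\exp\Bigl(-\frac12\int_0^s\1_{B_r\leq-L}\dd r\Bigr)\e^{-cB_s^+}\dd s\Bigr]\leq C\varepsilon t\,\e^{-cx/2}+C\,\bP_x\Bigl(\min_{[0,\varepsilon t]}B\leq\frac x2\Bigr).
\]
Here we have split the integral at the hitting time of $x/2$, and used the strong Markov property and Lemma~\ref{lem:green}. The upper limit of the right-hand side is at most $C\e^{-\xi^2/(8\varepsilon)}$. Letting $\varepsilon\to0$ proves \eqref{eq:laplace}.

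\textbf{Inversion:} On the closed set $\{(y,y'):y\geq0,\ 0\leq y'\leq y^2\}$, consider the measures
\[
\Pi_t=\e^{\sqrt2x}\,\E\bigl[N^x;\,(Y^x,Q^x)\in\cdot\,\bigr],\qquad\Pi=H(\xi)\int_0^\infty\E\bigl[\Delta(z);\,(S(z),[S](z))\in\cdot\,\bigr]\frac{\dd z}{z^2}.
\]
We have
\[
\E\bigl[\Delta(z)\e^{-\lambda S(z)-\eta[S](z)}\bigr]=(\partial_\lambda^2+\partial_\eta)\e^{-z\Lambda}=z^2(\partial_\lambda\Lambda)^2\e^{-z\Lambda},
\]
so the right-hand side of \eqref{eq:laplace} is the Laplace transform of $\Pi$. By the continuity theorem, the finite measures $\e^{-y}\Pi_t(\dd y,\dd y')$ converge weakly to $\e^{-y}\Pi(\dd y,\dd y')$.

Let $\chi_R(y)=\min(1,(R+1-y)^+)$. The function $\chi_R(y)(1-\e^{-(y^2-y')})/(y^2-y')$, extended by continuity to $y'=y^2$, has compact support in the above set. Hence
\[
\e^{\sqrt2x}\,\E\bigl[\chi_R(Y^x)(1-\e^{-N^x})\bigr]\longrightarrow H(\xi)\int_0^\infty\E\bigl[\chi_R(S(z))(1-\e^{-\Delta(z)})\bigr]\frac{\dd z}{z^2}.
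\]
Inserting the factor $\e^{-\delta_tY^x}$ on the left does not change this limit, since $\chi_R$ has bounded support in $[0,\infty)$. We now let $R\to\infty$, using Lemma~\ref{lem:UI} on the left and monotone convergence on the right. This shows that the limit in the statement exists, is finite, and equals
\[
H(\xi)\int_0^\infty\E\bigl[1-\e^{-z^{2/\alpha}\Delta(1)}\bigr]\frac{\dd z}{z^2}=H(\xi)\,\Gamma(1-\alpha/2)\,\E\bigl[\Delta(1)^{\alpha/2}\bigr]=2\sqrt\pi\,c_\beta\,H(\xi),
\]
where we used that $\Delta(z)$ has the law of $z^{2/\alpha}\Delta(1)$. In particular $c_\beta<\infty$. Finally, $c_\beta>0$ because $\Delta(1)>0$ a.s.
\end{proof}

\end{document}
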